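# Chaos and the limits of the greenhouse effect in the two-layer energy balance model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diffusive two-layer energy balance model of Cannarsa, Lucarini, Martinez, Urbani and Vancostenoble. For every value of the physical constants, any flow on a closed manifold occurs in its global attractor, up to an arbitrarily small perturbation, for a suitable insolation and nondecreasing coalbedo. This flow lies on the boundary between the ice-free and snowball climates. In particular, the model can be chaotic. We also settle the problem of greenhouse monotonicity. For all data, the warmest surface temperature increases with the absorptivity $\varepsilon$ when $\varepsilon\ge2/5$ if the layers are coupled only by radiation, and when $\varepsilon\ge1$ otherwise. Both thresholds are sharp: below them, raising $\varepsilon$ can cool every latitude. Finally, the warmest state is exponentially stable for almost every solar constant.

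## 1. Introduction

Let $I=[-1,1]$, $\rho=1-x^2$ and $A=\partial_x\rho\,\partial_x$. The atmospheric temperature $u\ge0$ and the surface temperature $v\ge0$ satisfy

$$
\begin{aligned}
\gamma_a u_t&=D_aAu+F_a, & F_a&=\lambda(v-u)+\varepsilon(v^4-2u^4),\\
\gamma_s v_t&=D_sAv+F_s, & F_s&=\lambda(u-v)-v^4+\varepsilon u^4+q(x)\beta(v),
\end{aligned}\tag{1}
$$

with zero flux at $x=\pm1$. This is the autonomous model of [1, §5], divided by the Stefan–Boltzmann constant. Throughout, $\gamma_a,\gamma_s,D_a,D_s>0$, $\lambda\ge0$ and $0<\varepsilon<2$. The insolation $q\ge0$ is Hölder continuous and not identically zero. The coalbedo $\beta>0$ is bounded, Lipschitz and nondecreasing.

### Previous results

For the spatially homogeneous version of (1), every solution converges to an equilibrium. With a piecewise linear coalbedo, the warm equilibrium is exponentially stable, and its surface temperature is analytic and increasing in $\varepsilon$ [2].

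For (1) itself, Cannarsa et al. [1], extending Hetzer and Schmidt [3], proved comparison principles and the existence of a global attractor. They also constructed a *warmest equilibrium* $(\bar u_\varepsilon,\bar v_\varepsilon)$, which dominates all others. They left open its stability, its dependence on $\varepsilon$, and the structure of the attractor [1, §6].

One-layer models have a Lyapunov functional and hence no periodic orbits; see [4] and, recently, [5]. In a model with atmospheric fluid dynamics, Lucarini and Bódai [6] numerically found chaotic "Melancholia states" between the warm and snowball climates.

Arbitrary dynamics is known to occur in cooperative ODEs with many components and freely chosen nonlinearities [7, 8]. The method of realizing vector fields on invariant manifolds gives complicated dynamics in nonlocal scalar equations [9], in scalar equations in several space dimensions [10], and in non-monotone systems [11]. We follow that general strategy. Those results do not apply to (1), which is local, cooperative and one-dimensional, and whose coupling is fixed.

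### New results

For $T>0$ define $U\in(0,T)$ by $F_a(U,T)=0$. The absorbed flux that sustains the uniform state $(U,T)$ is

$$S_0(T)=\tfrac\lambda2(T-U)+(1-\tfrac\varepsilon2)T^4>0 .$$

**Theorem 1 (arbitrary dynamics).** Fix any $\gamma_a,\gamma_s,D_a,D_s,\lambda,\varepsilon$ as above. Let $q_0\in C(I)$, $T_0>0$ and $0<\beta_-<\beta_+$ satisfy

$$\beta_-q_0<S_0(T_0)<\beta_+q_0\quad\text{on }I.\tag{2}$$

Let $M$ be a closed manifold of positive dimension, let $\mathcal U$ be a nonempty open set of $C^1$ vector fields on $M$, and let $\delta_0>0$. There are a smooth $q>0$ with $\|q-q_0\|_\infty<\delta_0$ and a smooth nondecreasing $\beta$, equal to $\beta_-$ below $T_0-\delta_0$ and to $\beta_+$ above $T_0+\delta_0$, with the following properties.

**(a)** There are $X\in\mathcal U$ and a $C^1$ embedding $\iota$ of $M$ into the global attractor that maps orbits of $X$ to solutions of (1), after a constant rescaling of time. This remains true for all smooth admissible pairs close to $(q,\beta)$ in $C^0\times C^1$.

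**(b)** Let $z\in\iota(M)$. Every solution with initial value $\ge z$ and $\ne z$ is eventually ice-free: $\beta(v)\equiv\beta_+$ for all large $t$. Every solution with initial value $\le z$ and $\ne z$ is eventually a snowball: $\beta(v)\equiv\beta_-$ for all large $t$. If $\varepsilon\le1$, these solutions converge to the unique ice-free and snowball equilibria, so $\iota(M)$ lies on the boundary of both basins.

Condition (2) holds for some $T_0$ whenever $q_0>0$ and $\beta_+/\beta_->\max q_0/\min q_0$. Take $\mathcal U$ to be a small neighbourhood of the geodesic field of a closed hyperbolic surface, which is structurally stable. Then (1) has **infinitely many periodic orbits and positive topological entropy**. So neither the convergence theorem of [2] nor the Lyapunov structure of one-layer models extends to (1), for any value of the constants.

Next, put

$$\varepsilon_*=2/5\ \text{ if }\lambda=0,\qquad \varepsilon_*=1\ \text{ if }\lambda>0 .$$

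**Theorem 2 (sharp greenhouse theorem).**

**(a)** If $\varepsilon_*\le\varepsilon_1<\varepsilon_2<2$, then $\bar v_{\varepsilon_2}>\bar v_{\varepsilon_1}$ on $I$.

**(b)** The same conclusion holds for any $0<\varepsilon_1<\varepsilon_2<2$ such that $\bar v_{\varepsilon_1}^4\ge\max(1,2-\varepsilon_2)\,\bar u_{\varepsilon_1}^4$ on $I$.

**(c)** Let $\lambda\ge0$ and $0<\varepsilon_1<\varepsilon_*$. There are $D_a,D_s>0$ and a smooth $q>0$ such that, for every $\varepsilon_2>\varepsilon_1$ close to $\varepsilon_1$, some smooth admissible $\beta$ gives $\bar v_{\varepsilon_2}<\bar v_{\varepsilon_1}$ on all of $I$.

Part (b) guarantees warming when the surface is sufficiently warmer than the air. For the role of temperature inversions in the negative greenhouse effect over Antarctica, see [12].

**Theorem 3 (stability).** Let $\beta\in C^1$, and replace $q$ by $rq$ with $r>0$. The warmest equilibrium is linearly, hence exponentially, stable

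- for an open set of $r$ of full measure, for each fixed $\varepsilon\in(0,2)$;
- for an open set of $\varepsilon\in(\varepsilon_*,2)$ of full measure, for each fixed $r$.

Near such parameters it is a $C^1$ function of $(r,\varepsilon)$, and it is analytic if $\beta$ is.

**Scope.** The sets in Theorem 1 have small amplitude and use a specially constructed coalbedo. They are unstable, as expected in a strongly monotone system [13], and we do not claim that they attract within the basin boundary. The examples in Theorem 2(c) have a nearly dark belt and small diffusivities; they do not describe the present Earth.

## 2. Preliminaries

We identify functions on $I$ with zonal functions on the sphere, so that $A$ is the Laplace–Beltrami operator. Regularity theory and the strong maximum principle then hold up to the poles. We write $H^s$ for the zonal Sobolev spaces; $H^{3/2}\subset C(I)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(I)$. At a state $(u,v)$ we set

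$$a=\lambda+8\varepsilon u^3,\quad b=\lambda+4\varepsilon v^3,\quad c=\lambda+4\varepsilon u^3,\quad d=\lambda+4v^3 .$$

We use the standard theory of cooperative systems [13, Ch. 7]: comparison, principal eigenvalues, and the existence of an equilibrium between an ordered subsolution and supersolution.

If $\varepsilon<\mu^4<2$, the constants $(R,\mu R)$ are strict supersolutions for all large $R$. Hence equilibria are bounded, locally uniformly in the parameters, and the warmest one dominates every stationary subsolution. All equilibria are positive.

**Lemma 4.** Let $\varepsilon\le1$, and replace $q\beta(v)$ by a fixed smooth source $S(x)>0$. Then there is a unique equilibrium, and it attracts all solutions.

*Proof.* Adding and integrating the stationary equations gives $\int(1-\varepsilon)v^4+\varepsilon u^4=\int S$. Every equilibrium lies below the warmest one, so it has the same $u$. By the first equation it has the same $v$. Finally, every solution is squeezed between the increasing solution starting at $0$ and a decreasing solution starting at some $(R,\mu R)$. ∎

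## 3. A universal class of networks

We prove Theorem 1 by reducing (1) to a *network*, by which we mean a vector field on $\mathbb R^N$ of the form

$$Y_i(\xi)=f_i(\xi_i)+\alpha_i\sum_{j<i}\alpha_j'\xi_j+\omega_i\sum_{j>i}\omega_j'\xi_j ,\tag{3}$$

with smooth $f_i$ and real coefficients. This is the form of coupling that a one-dimensional Green's function can transmit.

Say that a field $Y$ *realizes* $\mathcal U$ if there is a compact set $\mathcal K$ with the following property. For every $\tilde Y$ sufficiently close to $Y$ in $C^1(\mathcal K)$, there are $X\in\mathcal U$ and a $C^1$ embedding $\iota:M\to\mathcal K$ with $D\iota\,X=\tilde Y\circ\iota$.

**Proposition 5.** Some network with all $f_i\in C_c^\infty((0,\infty))$ realizes $\mathcal U$.

We use three known results.

- **(T)** [14, Theorem 3]. Let $n=2\dim M+1$. For a generic smooth field $X_0$ and function $h$ on $M$, the map $(h,X_0h,\dots,X_0^{n-1}h)$ embeds $M$ in $\mathbb R^n$.
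- **(P1)** [15, 16]. Call a compact invariant $C^1$ manifold *normally attracting* if the linearized flow contracts its normal bundle at an exponential rate exceeding all tangential contraction rates. Under a $C^1$-small perturbation of the field, it persists as a $C^1$-close normally attracting manifold.
- **(P2)** [15, 17]. Suppose that a field $(0,g(w,\zeta))$ vanishes on a smooth graph $\zeta=h(w)$, and that $\partial_\zeta g$ has its spectrum in the open left half-plane there. Over any given ball, every sufficiently $C^1$-close field has a locally invariant graph $C^1$-close to $h$.

*Proof. Step 1: a scalar equation.* By (T), choose a smooth $X_0\in\mathcal U$ and identify $M$ with its image in $\mathbb R^n$. If $P$ is any smooth extension of $X_0^nh$, then

$$\dot y_i=y_{i+1}\ \ (i<n),\qquad \dot y_n=P(y)\tag{4}$$

restricts to $X_0$ on $M$. Fix $\Omega>0$ larger than all tangential rates. We make $M$ normally attracting by the classical Gramian feedback (cf. [18]).

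Let $\mathsf b$ be the class of the last basis vector in the normal bundle $\mathbb R^n/TM$. For a conormal covector $\zeta$, let $\zeta(t)$ be its transport by the linearized flow, and define the quadratic form

$$\mathsf W(\zeta)=\int_0^1e^{-2\Omega t}\zeta_n(t)^2\,dt .$$

We have $\dot\zeta_i=-\zeta_{i-1}-\zeta_n\partial_iP$ for $i\ge2$. Thus $\zeta_n\equiv0$ forces $\zeta=0$, so $\mathsf W$ is positive definite. Along an orbit, in a frame transported by the linearized flow,

$$\dot{\mathsf W}\ge2\Omega\mathsf W-\mathsf b\mathsf b^T.$$

Add to $P$ a smooth function that vanishes on $M$ and has differential $-\mathsf b^T\mathsf W^{-1}$ there. In the same frame, the new normal equation is $\dot z=-\mathsf b\mathsf b^T\mathsf W^{-1}z$. It gives

$$\tfrac{d}{dt}\,z^T\mathsf W^{-1}z\le-2\Omega\,z^T\mathsf W^{-1}z .$$

So $M$ is now normally attracting.

Let $\Pi$ be a smooth tubular retraction onto $M$. If $\tilde Y$ is a nearby field, parametrize its invariant manifold by the inverse $\iota$ of the restriction of $\Pi$. The induced field $(D\Pi\,\tilde Y)\circ\iota$ is $C^1$-close to $X_0$. Hence we may replace $P$ by a polynomial. Then (4) has a normally attracting manifold $M_1$, with tangential rates below $\Omega$ and induced field in $\mathcal U$.

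*Step 2: linear filters.* We write $P$ using linear filters and functions of one variable, in the spirit of [19]. For a polynomial $p(s)=\sum_{i<n}p^{(i)}s^i$, put $p[y]=\sum p^{(i)}y_{i+1}$. If $\deg p\le n-2$, then $\frac d{dt}p[y]=(sp)[y]$.

Let $\mathcal P$ be the set of monic polynomials of degree $n-1$ whose roots are real and less than $-\Omega$. Its multiples contain an open cone. Hence the powers of the forms $p[y]$, $p\in\mathcal P$, span all polynomials in $y$, and

$$P(y)=\sum_{l=1}^Lh_l(p_l[y])$$

with $p_l\in\mathcal P$ and polynomials $h_l$. Set $p_0=p_1$. By inserting terms with $h_l=0$, we may assume that consecutive $p_l$ differ in at most one root:

$$p_{l-1}=(s+\mu_l)\pi_l,\qquad p_l=(s+\nu_l)\pi_l,\qquad \mu_l,\nu_l>\Omega .$$

Put $r_l=p_0[y]+\sum_{j\le l}(\nu_j-\mu_j)z_j$ and consider

$$\dot y_i=y_{i+1}\ \ (i<n),\qquad \dot y_n=\sum_lh_l(r_l),\qquad \dot z_l=-\mu_lz_l+r_{l-1}.\tag{5}$$

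The errors $e_l=z_l-\pi_l[y]$ satisfy

$$r_l-p_l[y]=\sum_{j\le l}(\nu_j-\mu_j)e_j,\qquad \dot e_l=-\mu_le_l+\sum_{j<l}(\nu_j-\mu_j)e_j .$$

Thus $\{e=0\}$ is invariant, attracts at a rate above $\Omega$, and carries (4). Therefore $M_1\times\{e=0\}$ is normally attracting, and (5) realizes $\mathcal U$ by (P1).

*Step 3: fast nodes.* Write $h_l=h_l^+-h_l^-$, where $h_l^\pm$ are increasing diffeomorphisms of $\mathbb R$; for example, take $(h_l^-)'=1+(h_l')^2$. Replace the equation for $y_n$ by

$$\dot y_n=\sum_l(\zeta_l^+-\zeta_l^-),\qquad \tau\dot\zeta_l^\pm=r_l-(h_l^\pm)^{-1}(\zeta_l^\pm).$$

Apply (P2) in the time $t/\tau$. For small $\tau$, this system and all its small $C^1$ perturbations have a locally invariant graph $C^1$-close to $\zeta_l^\pm=h_l^\pm(r_l)$. The field on that graph is $C^1$-close to (5). So the new system realizes $\mathcal U$.

Now use the coordinates $\xi_i=(s^{i-1}(1+s)^{n-i})[y]$, $1\le i\le n$. Then $\xi_n=y_n$ and $\dot\xi_i-\dot\xi_{i+1}=\xi_{i+1}$, so

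$$\dot\xi_i=\sum_{i<j\le n}\xi_j+\sum_l(\zeta_l^+-\zeta_l^-).$$

Order the variables as $\xi_1,\dots,\xi_n,z_1,\zeta_1^+,\zeta_1^-,z_2,\dots$, and write $p_0[y]=\sum c_i\xi_i$. The system has the form (3) with the following coefficients.

| node | $\alpha$ | $\alpha'$ | $\omega$ | $\omega'$ |
|---|---|---|---|---|
| $\xi_i$ | $0$ | $c_i$ | $1$ | $1$ |
| $z_l$ | $1$ | $\nu_l-\mu_l$ | $0$ | $0$ |
| $\zeta_l^\pm$ | $1/\tau$ | $0$ | $0$ | $\pm1$ |

Translations preserve the form (3). Translate $\mathcal K$ into the open positive orthant, and cut off the $f_i$ away from it. ∎

## 4. Proof of Theorem 1

Fix the network $Y$ and the set $\mathcal K$ given by Proposition 5. We build an equilibrium whose surface temperature is constant on an interval. On that interval we create $N$ neutral surface modes, which interact through the atmosphere as in (3). We then show that a single monotone coalbedo produces these modes.

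### 4.1. The base equilibrium

For smooth $v>0$, let $U[v]$ be the unique positive solution of $D_aAu+F_a(u,v)=0$. It depends smoothly on $v$, by the implicit function theorem. Put

$$S[v]=-D_sAv+\lambda(v-U[v])+v^4-\varepsilon U[v]^4 .$$

Then $(U[v],v)$ is an equilibrium exactly when $q\beta(v)=S[v]$.

Write $S_0=S_0(T_0)$, and let $a_0,b_0,c_0$ be the coefficients at the corresponding uniform state. By (2), there is a smooth $m:I\to(\beta_-,\beta_+)$, constant on a polar cap $[x_*,1]$, with $\|S_0/m-q_0\|_\infty<\delta_0/2$.

We may assume that $u_1=(a_0-D_aA)^{-1}b_0m$ is not constant on the cap. If it is constant, add to $m$ a small nonnegative bump supported elsewhere. This strictly increases $u_1$, and so makes $Au_1>0$ on the cap.

Choose $[m_1,m_2]\subset(\beta_-,\beta_+)$ containing $m(I)$ in its interior. Let $B$ be smooth and nondecreasing, equal to the identity on $[m_1,m_2]$, to $\beta_-$ below $\beta_-$, and to $\beta_+$ above $\beta_+$. For small $\delta>0$ set

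$$\beta_0(T)=B\Big(\frac{T-T_0}{\delta}\Big),\qquad v_0=T_0+\delta m,\qquad u_0=U[v_0],\qquad q_\delta=\frac{S[v_0]}m .$$

Then $(u_0,v_0)$ is an equilibrium for $(q_\delta,\beta_0)$, and $q_\delta=S_0/m+O(\delta)$. On the cap, $v_0$ equals a constant $T_1$, whereas $u_0=U[T_0]+\delta u_1+o(\delta)$ is not constant.

For the rest of this section, $a,b,c,d$ are evaluated at $(u_0,v_0)$. For small $\delta$ we have $a\ge a_*:=a_0/2$ and $b,c\le c_*:=2\max(b_0,c_0)$. Put

$$K=a-D_aA,\qquad V_0=\frac{q_\delta}\delta-d,\qquad \nu=\frac{a_*}{2\gamma_a},\qquad \Gamma=\gamma_s\nu+\frac{8c_*^2}{a_*}.$$

Fix a compact interval $J\subset(x_*,1)$. Let $\mathcal H_{\rm out}$ be the operator $D_sA+V_0$ on $I\setminus J$, with Dirichlet conditions on $\partial J$.

**Lemma 6.** There are arbitrarily small $\delta$ such that:

1. $\mathcal H_{\rm out}$ has no spectrum in $[-2\Gamma,2\Gamma]$.
2. If $g_\pm$ are independent solutions of $Kg=0$ on $J$, then $bg_-,bg_+,cg_-,cg_+$ are linearly independent on every subinterval of $J$.

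*Proof.* (1) With $t=1/\delta$ we have $V_0=tS_0/m+O(1)$. Consider the Dirichlet eigenvalues of $D_sA+tS_0/m$ on $I\setminus J$. They increase in $t$, with slopes between two positive constants. At $t=0$ the $j$-th eigenvalue is at most $-D_sj(j-1)$.

So for $t\in[T,2T]$, only $O(\sqrt T)$ eigenvalues meet a given bounded interval. Each does so for a set of $t$ of measure $O(1)$. Hence most $t\in[T,2T]$ work when $T$ is large.

(2) On $(x_*,1)$, $b$ is a positive constant and $u_0$ solves an analytic ODE. Thus $c$ and all solutions of $Kg=0$ are analytic there. A linear relation would give $g_1+cg_2=0$ on $(x_*,1)$, for solutions $g_1$ and $g_2\not\equiv0$. The Wronskian

$$\rho(g_1'g_2-g_1g_2')=-\rho c'g_2^2$$

is constant. At the pole, $c'$ is bounded and $g_2$ grows at most logarithmically, so this constant is zero. Then $c$, and hence $u_0$, is constant on the cap, a contradiction. ∎

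Fix such a $\delta\le1/2$ with $\delta\beta_+<\delta_0$ and $\|q_\delta-q_0\|_\infty<\delta_0$. Section 4.5 imposes further smallness conditions on $\delta$, which depend only on the choices made before $\delta$.

Let $\mathcal R_{\rm out}$ be $\mathcal H_{\rm out}^{-1}$, extended by zero on $J$. For every operator $\mathcal R$ with $\|\mathcal R\|\le1/\Gamma$,

$$\langle(K+b\mathcal Rc)f,f\rangle\ge D_a\int\rho f'^2+\tfrac12a_*\|f\|^2 .\tag{6}$$

So $K+b\mathcal Rc:H^1\to H^{-1}$ has a uniformly bounded inverse. Put $K_{\rm out}=K+b\mathcal R_{\rm out}c$.

Suppose $K_{\rm out}f=h$, with $h$ supported in $J$. The coercivity (6) holds separately on each component of $I\setminus J$. On each component, $f$ is therefore determined linearly by its value at the adjacent endpoint of $J$. Hence $f|_J$ solves $Kf=h$ with fixed coercive Robin conditions. The Sturm–Liouville formula gives independent solutions $g_\pm$ of $Kg=0$ such that

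$$K_{\rm out}^{-1}h(x)=\int_Jg_-(\min(x,x'))\,g_+(\max(x,x'))\,h(x')\,dx',\qquad x\in J.\tag{7}$$

### 4.2. Neutral modes with prescribed interactions

Let $\theta=\int dx/\rho$, measured from the left endpoint of $J$, so that $A=\rho^{-1}\partial_\theta^2$. Divide $J$ into consecutive intervals $I_1,\dots,I_N$ of equal $\theta$-length $\ell$, with endpoints $x_0,\dots,x_N$. Let $k\in(\pi/\ell)\mathbb N$ be large. In §§4.2–4.3, the symbols $O$ and $o$ refer to $k\to\infty$.

Define $\psi_j=0$ outside $I_j$, and on $I_j$ put

$$\psi_j=n_j\big(\sin k\theta+k^{-1}\pi_j\sin^4k\theta\big).$$

Here $n_j>0$ is chosen so that $\|\psi_j\|=1$, and $\pi_j$ belongs to $\mathcal S=\operatorname{span}(bg_\pm,cg_\pm)$.

For $e\in\mathcal S$ we have $k\int_{I_j}e\sin k\theta\,dx=O(1)$. The bilinear form $\int_{I_j}\pi e\sin^4k\theta\,dx$ on $\mathcal S$ tends to $\frac38\int_{I_j}\pi e\,dx$, which is nondegenerate by Lemma 6. For bounded $\pi_j$, we have $n_j\to\sqrt{2/|I_j|}$. We can therefore choose $\pi_j=O(1)$ so that

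$$k\langle\psi_j,cg_+\rangle\to\alpha_j,\quad k\langle\psi_j,bg_-\rangle\to\alpha_j',\quad k\langle\psi_j,cg_-\rangle\to\omega_j,\quad k\langle\psi_j,bg_+\rangle\to\omega_j'.\tag{8}$$

Integration by parts also gives

$$\|b\psi_j\|_{H^{-1}}+\|c\psi_j\|_{H^{-1}}=O(1/k).\tag{9}$$

Set $V=V_0$ outside $J$, and $V=-D_sA\psi_j/\psi_j$ on $I_j$. Since $\partial_\theta^2(k^{-1}\pi_j\sin^4k\theta)=O(k)\sin k\theta$, the function $V$ is smooth on each $I_j$ and equals $D_s\rho^{-1}(k^2+O(k))$ there.

The Dirichlet operator $D_sA+V$ on $I_j$ has the simple eigenvalue $0$, with eigenfunction $\psi_j$. We claim that its other eigenvalues have modulus at least a constant times $k$. The eigenvalue equation is

$$f_{\theta\theta}+(k^2+O(k))f=\mu\rho f/D_s .$$

In the variables $(f,f_\theta/k)$, its generator at $\mu=0$ is a skew matrix plus $O(1)$. So the fundamental matrix is bounded. If $\mu=o(k)$, the solution with the same initial data as $\psi_j$ is therefore $\psi_j+o(1)$. It cannot be orthogonal to $\psi_j$, which proves the claim.

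Let $\mathcal H_D$ be $D_sA+V$ on $I$, with Dirichlet conditions at $x_0,\dots,x_N$. Its only spectrum in $[-2\Gamma,2\Gamma]$ is $0$. Let $P_D$ be the projection onto its kernel $\operatorname{span}(\psi_j)$. Its inverse on the orthogonal complement, extended by zero, satisfies $\mathcal R_D=\mathcal R_{\rm out}+O(1/k)$ in norm.

We must remove the Dirichlet conditions. Since $\beta$ has to be nondecreasing, we can only add a nonnegative potential.

**Lemma 7.** $\mathcal H_D$ is a norm resolvent limit of operators $\mathcal H=D_sA+V+W$ with domain $H^2$, where $W\ge0$ is a step function supported in $J$.

*Proof.* Let $\mathsf R=(D_sA+V-i)^{-1}:H^{-1}\to H^1$, and let $\mathsf t f=(f(x_0),\dots,f(x_N))$. The matrix $\mathsf t\mathsf R\mathsf t^*$ has definite imaginary part, so it is invertible. Adding the potential $\kappa\sum_j\delta_{x_j}$ gives the resolvent

$$\mathsf R-\mathsf R\mathsf t^*(\kappa^{-1}+\mathsf t\mathsf R\mathsf t^*)^{-1}\mathsf t\mathsf R .$$

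As $\kappa\to+\infty$, this converges in norm. The limit maps into $\ker\mathsf t$ and solves the resolvent equation against test functions in $\ker\mathsf t$. It is therefore $(\mathcal H_D-i)^{-1}$.

For fixed $\kappa$, replace each $\delta_{x_j}$ by the normalized indicator of a short subinterval of $J$ containing $x_j$. These potentials converge in $\mathcal L(H^1,H^{-1})$, so the resolvents converge in norm. ∎

Let $P$ be the spectral projection of $\mathcal H$ for $(-\Gamma,\Gamma)$. Put $Q=1-P$ and $\mathcal R=(\mathcal H|_{QL^2})^{-1}Q$. By norm resolvent convergence [20, §VIII.7], we can fix $W$ so that

$$\|P-P_D\|+\|\mathcal HP\|+\|\mathcal R-\mathcal R_D\|\le k^{-3}.$$

Then $PL^2$ has an orthonormal basis $e_1,\dots,e_N$ with $\|e_j-\psi_j\|=O(k^{-3})$.

For $\xi\in\mathbb R^N$ define

$$p_\xi=\sum\xi_je_j,\qquad \phi_\xi=(K+b\mathcal Rc)^{-1}bp_\xi,\qquad \chi_\xi=-\mathcal Rc\phi_\xi .$$

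These functions lie in $H^2$. By their definition and by (6) and (9),

$$K\phi_\xi=b(p_\xi+\chi_\xi),\qquad \mathcal H\chi_\xi+Qc\phi_\xi=0,\qquad \|\phi_\xi\|_{H^1}+\|\chi_\xi\|=O(|\xi|/k).\tag{10}$$

Define the matrix $\Lambda$ by $(\Lambda\xi)_i=k^2\langle ce_i,\phi_\xi\rangle$. Since $\mathcal R=\mathcal R_{\rm out}+O(1/k)$, estimate (9) gives

$$\Lambda_{ij}=k^2\langle c\psi_i,K_{\rm out}^{-1}b\psi_j\rangle+o(1).$$

By (7) and (8),

$$\Lambda_{ij}\to\alpha_i\alpha_j'\ \ (j<i),\qquad \Lambda_{ij}\to\omega_i\omega_j'\ \ (j>i),\qquad \Lambda_{ii}=O(1).\tag{11}$$

It remains to supply the diagonal terms. Let $I_j'=\{x\in I_j:\sin k\theta\ge1/2\}$ and $\tilde f_j(s)=f_j(s)-\Lambda_{jj}s$. Set

$$G(x,s)=\frac{\tilde f_j(s/\psi_j(x))}{|I_j'|\,\psi_j(x)}\quad\text{for }x\in I_j',\qquad G=0\quad\text{elsewhere}.$$

Then $G(x,0)=0$, the derivatives $G_s$ and $G_{ss}$ are $O(1)$, and

$$\Big\langle\psi_i,\,G\Big(\cdot,\sum_j\xi_j\psi_j\Big)\Big\rangle=f_i(\xi_i)-\Lambda_{ii}\xi_i .\tag{12}$$

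### 4.3. Reduction to the network

Consider the system

$$
\begin{aligned}
\gamma_a\phi_t&=-K\phi+b\psi+E_1(x,\phi,\psi),\\
\gamma_s\psi_t&=\mathcal H\psi+c\phi+k^{-2}G(x,\psi)+E_2(x,\phi,\psi).
\end{aligned}\tag{13}
$$

The error $E=(E_1,E_2)$ and its first two derivatives in $(\phi,\psi)$ are assumed bounded. We measure it by

$$[E]=\Big\|\sup_{\phi,\psi}\big(|E|+|\partial_{(\phi,\psi)}E|\big)\Big\|_{L^2(I)} .$$

**Lemma 8.** For $k$ large there are $R,\epsilon_0>0$ such that the following holds whenever $[E]\le\epsilon_0$. There are $X\in\mathcal U$ and a $C^1$ embedding of $M$ into $(H^{3/2})^2$ that maps orbits of $X/(\gamma_sk^2)$ to solutions of (13). On its image, $|\phi|,|\psi|\le R/2$.

*Proof.* We use the Lyapunov–Perron method (cf. [21]) and track the dependence on $k$. Write

$$\phi=\phi_\xi+y_1,\qquad \psi=p_\xi+\chi_\xi+y_2,\qquad y_2\in QL^2 .$$

By (10), system (13) becomes $\dot\xi=\mathcal F_1(\xi,y)$, $\dot y=\mathcal Ly+\mathcal F_2(\xi,y)$, where

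$$
\begin{aligned}
\gamma_s(\mathcal F_1)_i&=\langle e_i,\ \mathcal Hp_\xi+c\phi_\xi+cy_1+k^{-2}G+E_2\rangle,\\
\mathcal Ly&=\big(\gamma_a^{-1}(-Ky_1+by_2),\ \gamma_s^{-1}(\mathcal Hy_2+Qcy_1)\big),\\
\mathcal F_2&=\big(\gamma_a^{-1}E_1,\ \gamma_s^{-1}Q(k^{-2}G+E_2)\big)-(\phi_{\mathcal F_1},\chi_{\mathcal F_1}).
\end{aligned}
$$

*The linear estimate.* For $\mu\in\{\nu/2,\nu\}$, let $C_\mu$ denote continuous functions of $t\in\mathbb R$ with finite norm $\sup e^{-\mu|t|}\|f(t)\|$. Given $h\in C_\mu(L^2)$, consider

$$\gamma_a\dot y_1=-Ky_1+h,\qquad \gamma_s\dot y_2=\mathcal Hy_2+Qh .$$

These have unique mild solutions in $C_\mu(L^2)$ and $C_\mu(QL^2)$, obtained by integrating stable modes from $-\infty$ and unstable modes from $+\infty$. The two solution operators have norms at most $2/a_*$ and $2/(\Gamma-\gamma_s\nu)$. The product of these norms with $c_*^2$ is at most $1/2$.

Let $\mathcal Z=L^2\times QL^2$. A Neumann series shows that $\dot y=\mathcal Ly+h$ has a unique solution $y=\mathcal Gh$ in $C_\mu(\mathcal Z)$, with a bound independent of $k$.

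By parabolic smoothing, both components of $y$ lie in $C_\mu(H^{3/2})$. The bound for $y_1$ is independent of $k$, because $K$ is. Give $\mathcal Y=H^{3/2}\times QH^{3/2}$ the norm

$$\|y_1\|_{H^{3/2}}+\|y_2\|+\varsigma\|y_2\|_{H^{3/2}},$$

with $\varsigma=\varsigma(k)>0$ small. Then $\mathcal G:C_\mu(\mathcal Z)\to C_\mu(\mathcal Y)$ has norm $O(1)$.

*The invariant graph.* Since $H^{3/2}\subset C(I)$, the map $\mathcal F=(\mathcal F_1,\mathcal F_2):\mathbb R^N\times\mathcal Y\to\mathbb R^N\times\mathcal Z$ is $C^1$. Take $[E]$ sufficiently small, depending on $k$. By (9) and (10),

$$\operatorname{Lip}\mathcal F_1=O(k^{-1}),\qquad \operatorname{Lip}\mathcal F_2=O(k^{-2}).$$

For large $k$ and each $\xi^0\in\mathbb R^N$, the map

$$(\xi,y)\mapsto\Big(\xi^0+\int_0^t\mathcal F_1,\ \mathcal G\mathcal F_2\Big)$$

is therefore a $\frac12$-contraction on $C_\mu(\mathbb R^N\times\mathcal Y)$, for both values of $\mu$. Let $z(\xi^0)$ be its fixed point, and let $\sigma(\xi^0)$ be the $y$-component of $z(\xi^0)$ at $t=0$. By uniqueness and time translation, the graph of $\sigma$ is invariant. Moreover $\operatorname{Lip}\sigma=O(k^{-2})$, and $\sigma(0)\to0$ as $[E]\to0$.

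To see that $\sigma$ is $C^1$, note that $z$ is Lipschitz into $C_{\nu/2}$. The first-order Taylor remainder of $\mathcal F$ between $z(\xi^0)$ and $z(\xi^0+h)$ is $O(|h|e^{\nu|t|/2})$ for all $t$, and $o(|h|)$ on bounded time intervals as $h\to0$. It is thus $o(|h|)$ in $C_\nu$. Hence $z$ is differentiable into $C_\nu$, with derivative given by the linearized fixed point equation. The same splitting of the time axis shows that this derivative is continuous.

*The reduced field.* Multiplied by $\gamma_sk^2$, the field on the graph has components

$$k^2\langle e_i,\mathcal Hp_\xi\rangle+(\Lambda\xi)_i+k^2\langle ce_i,\sigma_1(\xi)\rangle+\langle e_i,G(\cdot,\psi)\rangle+k^2\langle e_i,E_2\rangle .$$

We estimate these terms in $C^1(\mathcal K)$. The first is $O(1/k)$. If $[E]$ is small enough, the third is $O(k^2\cdot k^{-1}\cdot k^{-2})$ by (9), and the last is $O(1/k)$.

On the graph, $\psi-\sum\xi_j\psi_j$ and its $\xi$-derivatives are $O(1/k)$ in $L^2$. The functions $\psi_j$, $G_s$ and $G_{ss}$ are uniformly bounded. So the fourth term differs from (12) by $O(1/k)$ in $C^1(\mathcal K)$.

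By (11), the rescaled field tends to $Y$ in $C^1(\mathcal K)$. Since $Y$ realizes $\mathcal U$, we obtain the embedding for large $k$. For fixed $k$, the graph over $\mathcal K$ is bounded in $C(I)^2$ independently of $E$, which gives $R$. ∎

### 4.4. Construction of the coalbedo

Fix $k,R,\epsilon_0$ as in Lemma 8, and put

$$\Phi(x,s)=(V+W-V_0)(x)\,s+k^{-2}G(x,s).$$

This function vanishes for $x\notin J$ and for $s=0$. For large $k$ we have $\Phi_s\ge0$, because $V$ is of order $k^2$ on $J$. Also, $\Phi_s$ is bounded, smooth in $s$ and piecewise smooth in $x$.

We encode the $x$-dependence of $\Phi$ in a function of temperature alone, by giving different latitudes slightly different temperatures. Choose finitely many short disjoint closed intervals $J_1,J_2,\dots$ in the interior of $J$, covering most of $J$ and avoiding the discontinuities of $\Phi_s$. Pick points $\hat x_i\in J_i$. Choose $w\in C_c^\infty(\operatorname{int}J)$ with $w=3Ri$ on $J_i$. Choose $B_1\in C_c^\infty((R,\infty))$ with

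$$B_1'(3Ri+s)=\frac{\Phi_s(\hat x_i,s)}{q_\delta(\hat x_i)}\quad(|s|\le R),\qquad -1\le B_1'\le1+\frac{\sup\Phi_s}{\min q_\delta}.$$

This is possible because the prescribed values are nonnegative and $B_1$ can return slowly to zero afterwards. The bounds on $B_1'$ do not depend on the $J_i$. So we can choose these intervals to make

$$\Big\|\sup_{|s|\le R}\big|q_\delta B_1'(w+s)-\Phi_s(\cdot,s)\big|\Big\|_{L^2(J)}\tag{14}$$

as small as we wish. Having done so, take $\eta>0$ small and define

$$\beta(T)=\beta_0(T)+\eta B_1\Big(\frac{T-T_1}\eta\Big),\qquad v_\eta=v_0+\eta w,\qquad q=\frac{S[v_\eta]}{\beta(v_\eta)} .$$

The perturbation of $\beta_0$ is supported where $\beta_0'=1/\delta$. Hence $\beta$ is nondecreasing, and

$$\beta'\ge\frac1{2\delta}\quad\text{on }T_0+\delta[m_1,m_2].\tag{15}$$

Moreover $q=q_\delta+O(\eta)$ uniformly, and $(U[v_\eta],v_\eta)$ is an equilibrium.

Substitute $(u,v)=(U[v_\eta],v_\eta)+\eta(\phi,\psi)$ in (1). For $|\phi|,|\psi|\le R$ we obtain (13) with $E(x,0,0)=0$. Up to terms that are $O(\eta)$ together with their first derivatives in $(\phi,\psi)$, we have $E_1=0$ and

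$$E_2=q_\delta\big[B_1(w_\eta+\psi)-B_1(w_\eta)\big]-\Phi(x,\psi),\qquad w_\eta=w+\frac{v_0-T_1}\eta .$$

On $J$ we have $w_\eta=w$, so this expression and its $\psi$-derivative are controlled by (14). Outside $J$ they are bounded independently of $\eta$, and they vanish unless $0<v_0(x)-T_1\le C\eta$. The measure of that set tends to zero with $\eta$.

Compose $E$ with a smooth truncation of $\phi$ and $\psi$ that is the identity on $[-R/2,R/2]$ and takes values in $[-R,R]$. By the estimates above, we can arrange $[E]<\epsilon_0$. Lemma 8 then gives an invariant copy of $M$ on which the truncation has no effect.

This copy consists of positive solutions of (1). It is compact and invariant, so it lies in the global attractor. For fixed $\eta$, the inequality $[E]<\epsilon_0$ persists under small changes of $(q,\beta)$ in $C^0\times C^1$. This proves (a).

### 4.5. The basin boundary

Put

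$$q_*=\tfrac12\min\frac{S_0}m,\qquad m_*=\tfrac12\operatorname{dist}\big(m(I),\{m_1,m_2\}\big),\qquad C_*=1+\lambda+32T_0^3 .$$

Fix $s_1\in(0,T_0/2)$ with $C_*s_1\le q_*m_*/2$. We require $\delta$ to be so small that $q_\delta>q_*$, $2\delta C_*\le q_*$ and $\delta\beta_+<s_1$.

Let $(u,v)$ be a solution in $\iota(M)$. Then $v=T_0+\delta m+O(\eta)$. For small $\eta$ we have $q\ge q_*$, and (15) gives

$$|\beta(v\pm s)-\beta(v)|\ge\tfrac12\min(s/\delta,m_*)\qquad(s\ge0).$$

Consequently

$$\pm\big(F_s(u,v\pm s)-F_s(u,v)\big)\ge s\qquad(0\le s\le s_1).$$

Let $s(t)=\min(s_0e^{t/\gamma_s},s_1)$ with $s_0>0$. Since $F_a$ increases in $v$, the pair $(u,v+s(t))$ is a subsolution and $(u,v-s(t))$ is a supersolution.

A distinct solution starting above $(u,v)$ is strictly above it at positive times, by the strong maximum principle. From time $1$ on, it therefore dominates such a subsolution. For all large $t$, its surface temperature is at least $v+s_1>T_0+\delta\beta_+$, so its coalbedo is $\beta_+$.

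In the same way, a distinct solution starting below eventually has surface temperature at most $v-s_1<T_0$, so its coalbedo is $\beta_-$. For $\varepsilon\le1$, Lemma 4 gives convergence in both cases. This proves Theorem 1. ∎

## 5. Proof of Theorem 2(a) and (b)

The function $F_a$ is not monotone in $\varepsilon$. We find other variables in which the stationary problem is cooperative and the old equilibrium becomes a subsolution. In this section, $(u_1,v_1)$ denotes the warmest equilibrium at $\varepsilon_1$.

**Part (b).** Put $t=\min(1,\varepsilon_2)$ and $Z=D_au+tD_sv$. Interpret $u^4$ as $|u|^3u$. In the variables $(Z,v)$, the stationary system is

$$-AZ=F_a+tF_s,\qquad -D_sAv=F_s,\qquad u=\frac{Z-tD_sv}{D_a},\tag{16}$$

where

$$F_a+tF_s=\lambda(1-t)(v-u)+(\varepsilon-t)v^4-\varepsilon(2-t)u^4+tq\beta(v).$$

At $\varepsilon=\varepsilon_2$, this expression is nondecreasing in $v$ and nonincreasing in $u$. It is therefore nondecreasing in $v$ at fixed $Z$. Also $F_s$ is nondecreasing in $Z$. So (16) is cooperative.

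The two right-hand sides are affine in $\varepsilon$, with slopes $v^4-(2-t)u^4$ and $u^4$. By hypothesis, these slopes are nonnegative at $(u_1,v_1)$. Thus $(Z_1,v_1)$ is a subsolution at $\varepsilon_2$.

The constants $(u,v)=(R,\mu R)$ give a larger supersolution. Hence there is a solution with $Z\ge Z_1$ and $v\ge v_1$. It solves the original stationary system, and the minimum principle in the first equation gives $u>0$.

Suppose $v=v_1$ at some point. There $u\ge u_1$, and

$$0\ge-D_sA(v-v_1)=\lambda(u-u_1)+\varepsilon_2u^4-\varepsilon_1u_1^4>0,$$

which is impossible. Therefore $\bar v_{\varepsilon_2}\ge v>v_1$.

**Part (a).** At any equilibrium, let $\tau=\min v/u$. Where this minimum is attained, $A(v-\tau u)\ge0$, that is, $\tau F_a/D_a\ge F_s/D_s$. So the inequalities $F_a<0\le F_s$ cannot hold there. They would hold if $\tau\le1\le\varepsilon$, or if $\lambda=0$ and $\tau^4\le\varepsilon$. Hence

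$$v>u\ \text{ if }\varepsilon\ge1,\qquad v^4>\varepsilon u^4\ \text{ if }\lambda=0 .\tag{17}$$

For $\varepsilon_1\ge1$, part (a) now follows from (b).

For $\lambda=0$, put $Z=\varepsilon^{1/4}u$. The stationary system becomes the cooperative system

$$-D_aAZ=\varepsilon^{5/4}v^4-2\varepsilon^{1/4}Z^4,\qquad -D_sAv=Z^4-v^4+q\beta(v).\tag{18}$$

Only the first equation contains $\varepsilon$. The $\varepsilon$-derivative of its right-hand side is

$$\tfrac14\varepsilon^{-3/4}(5\varepsilon v^4-2Z^4).$$

By (17), $v_1>Z_1$. So this derivative is positive at $(Z_1,v_1)$ for all $\varepsilon\ge2/5$. Thus $(Z_1,v_1)$ is a subsolution at $\varepsilon_2$, strict in the first equation, and the warmest equilibrium dominates it. Evaluating the equations at a possible touching point gives strict inequality, first for $Z$ and then for $v$. ∎

## 6. Proof of Theorem 2(c)

We first show that the coldest latitude can cool when the source is fixed.

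**Lemma 9.** Let $0<\varepsilon<\varepsilon_*$. There are $D_a,D_s>0$ and a smooth source $S>0$ with the following property. The equilibrium $(u_\varepsilon,v_\varepsilon)$ of Lemma 4 is differentiable in $\varepsilon$ at the given value, as an element of $C(I)^2$. The function $v_\varepsilon$ attains its minimum at a point $x_0\in(-1,1)$ where $\partial_\varepsilon v_\varepsilon(x_0)<0$.

*Proof. Step 1: a problem on the line.* First take $y\in\mathbb R$, replace $D_aA$ by $\partial_y^2$, and set $D_s=0$:

$$u''=\lambda(u-v)+\varepsilon(2u^4-v^4),\qquad S=\lambda(v-u)+v^4-\varepsilon u^4.\tag{19}$$

The relation $S=0$ defines an increasing function $v=\mathsf v(u)\in(0,u)$. Where $S=0$, the first equation reads

$$u''=\mathcal E(u):=(1-\varepsilon)\mathsf v(u)^4+\varepsilon u^4 .$$

More generally, every smooth $u>0$ with $u''\le\mathcal E(u)$ determines $v\ge\mathsf v(u)$ and $S\ge0$ through (19). Strict inequality gives $S>0$.

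The equations for the $\varepsilon$-derivative at fixed $S$ are

$$-\phi''+a\phi-b\psi=v^4-2u^4,\qquad d\psi-c\phi=u^4 .\tag{20}$$

Put $t=b/d\in[\varepsilon,1]$. Eliminating $\psi$ gives

$$-\phi''+\Theta\phi=\Sigma,\qquad \Theta=a-tc>0,\qquad \Sigma=v^4-(2-t)u^4 .\tag{21}$$

We have $\Sigma\le v^4-u^4\le S$; the last inequality follows from (19) if $v\ge u$ and is trivial otherwise. Using (19) and $(1-t)\lambda=4(t-\varepsilon)v^3$, we find

$$-u''+\Theta u=3(t-\varepsilon)v^4+3(2-t)\varepsilon u^4+tS\ge\varepsilon\Sigma .$$

If $u$ is constant outside a compact set, the maximum principle shows that the unique bounded solution of (21) satisfies

$$\phi\le u/\varepsilon .\tag{22}$$

*Step 2: a dark belt.* Let $u''=\mathcal E(u)$, with $u(0)=u_0>0$ and $u'(0)=0$. Since $\varepsilon u^4\le\mathcal E(u)\le u^4$, we have $u'^2\asymp u^5-u_0^5$. So $u$ blows up at a finite $y=L$, and $u'/u\to\infty$ there. Along this solution, $\Theta=\mathcal E'(u)$ and $\Sigma<0$.

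Let $g$ solve $g''=\Theta g$ with $g(0)=1$ and $g'(0)=0$; then $g\ge1$. Let $\phi_*$ solve (21) with $\phi_*(0)=-u_0^4/c(0)$ and $\phi_*'(0)=0$. This initial value corresponds to $\psi(0)=0$. We claim that, for a suitable $u_0$,

$$\phi_*/u\to+\infty\quad\text{as }y\to L.\tag{23}$$

*Case $\lambda=0$.* Here $\mathcal E=\varepsilon(2-\varepsilon)u^4$ and $\Sigma=-2(1-\varepsilon)u^4$. Direct substitution gives

$$\phi_*=-\kappa u+\Big(\kappa-\frac1{4\varepsilon}\Big)\Big(u+\frac32yu'\Big),\qquad \kappa=\frac{2(1-\varepsilon)}{3\varepsilon(2-\varepsilon)} .$$

The inequality $\kappa>1/(4\varepsilon)$ is equivalent to $\varepsilon<2/5$. This proves (23).

*Case $\lambda>0$.* Write $\phi_*=p-u_0^4g/c(0)$, where $p$ solves (21) with zero initial data. Let $u_0\le1/4$, and let $y_1>0$ be the point where $u=1$. Constants in this case are independent of $u_0$.

We have $p\ge0$ and $p''\ge|\Sigma|$. On the interval where $1/2\le u\le1$, both the length and $|\Sigma|$ are bounded below. Hence $p(y_1)\ge c_1>0$.

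The interval where $u_0\le u\le2u_0$ has length $O(u_0^{-3/2})$, and $\Theta=O(u_0^3)$ on it. Thus $g=O(1)$ at its right endpoint, where $u'\asymp u_0^{5/2}$. The Wronskian $g'u'-gu''=-\mathcal E(u_0)$ is negative, so $g/u'$ decreases. Therefore $g(y_1)=O(u_0^{-5/2})$. Since $c(0)\ge\lambda$,

$$\phi_*(y_1)\ge c_1-O(u_0^{3/2})>0$$

for small $u_0$. Finally, $\phi_*'u'-\phi_*u''$ is positive at $0$ and has derivative $-\Sigma u'\ge0$. So $\phi_*/u'$ increases, and (23) follows.

*Step 3: closing the belt.* By (23), there is $y_2\in(0,L)$ with $\phi_*(y_2)>u(y_2)/\varepsilon$. Let $\chi$ be smooth, odd, nondecreasing and concave on $[0,\infty)$. Choose it equal to the identity on $[0,y_2]$, and eventually equal to a constant less than $L$.

Replace $u$ by $u\circ\chi$. The inequality $u''\le\mathcal E(u)$ is preserved. The resulting $v\ge\mathsf v(u)$ has its unique minimum at $0$ and is constant outside a compact set.

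Let $(\phi,\psi)$ be the bounded solution of (20). It is even, so $\phi-\phi_*=(\phi(0)-\phi_*(0))g$ on $[0,y_2]$. By (22), this difference is negative at $y_2$. Therefore $\phi(0)<\phi_*(0)$, which means $\psi(0)<0$.

*Step 4: return to the sphere.* Since $\Theta>0$, we have $c/d<a/b$. The positive pair $z_1=(1,\frac12(c/d+a/b))$ therefore makes both left-hand sides of (20) uniformly positive.

The pair $(\phi,\psi)$ converges exponentially to constants at infinity. Cut it off to those constants far away, and add a small multiple of $z_1$. This gives a smooth strict supersolution $(\bar\phi,\bar\psi)$ of (20), constant outside a compact set, with $\bar\psi(0)<0$.

Now put $x=\ell y$ and $D_a=\vartheta\ell^2$, so that $D_aA=\vartheta\,\partial_y(1-\ell^2y^2)\partial_y$. Keep the profile $u$. Define $v$ by the first stationary equation of (1), and then $S$ by the second. Choose $\vartheta<1$ close to $1$, then $\ell$ small, then $D_s$ small. Then:

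- $D_aAu<\mathcal E(u)$, and hence $S>0$;
- the new $v$ is uniformly close to the old one, so it attains its minimum near $y=0$, where $\bar\psi<0$;
- the strict inequalities for $z_1$ and $(\bar\phi,\bar\psi)$ hold for the full linearized system on the sphere.

Because of $z_1$, the linearized operator is invertible and satisfies the maximum principle. The implicit function theorem gives differentiability in $\varepsilon$, and comparison gives $\partial_\varepsilon v_\varepsilon\le\bar\psi$. ∎

*Proof of Theorem 2(c).* Apply Lemma 9 at $\varepsilon_1$. Fix $0<\beta_-<\beta_+$, and put $q=S/\beta_+$, $T_*=\min v_{\varepsilon_1}$ and $h=\varepsilon_2-\varepsilon_1$. The constants below are independent of $h$.

Since $x_0$ is an interior minimum, for small $h$ there is an interval $I_h$ of length $c_2\sqrt h$ on which $v_{\varepsilon_2}\le T_*-c_3h$. Choose a smooth nondecreasing $\beta$, equal to $\beta_+$ on $[T_*,\infty)$ and to $\beta_-$ on $(-\infty,T_*-c_3h]$.

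Every equilibrium of (1) is a subsolution of the problem with source $S$. Hence $(\bar u_\varepsilon,\bar v_\varepsilon)\le(u_\varepsilon,v_\varepsilon)$. At $\varepsilon_1$ equality holds, because $\beta(v_{\varepsilon_1})\equiv\beta_+$. At $\varepsilon_2$ we get $\beta(\bar v_{\varepsilon_2})=\beta_-$ on $I_h$.

Subtracting the surface equations, we find that $z=v_{\varepsilon_2}-\bar v_{\varepsilon_2}\ge0$ satisfies

$$-D_sAz+Cz\ge c_4\mathbf 1_{I_h}.$$

The Green's function of $C-D_sA$ on the sphere has a positive lower bound. So $z\ge c_5\sqrt h$ everywhere. For small $h$,

$$\bar v_{\varepsilon_2}\le\bar v_{\varepsilon_1}+O(h)-c_5\sqrt h<\bar v_{\varepsilon_1}\quad\text{on }I.\qquad∎$$

## 7. Proof of Theorem 3

The linearization at the warmest equilibrium is cooperative and irreducible. Its spectral bound $\mu_1$ is therefore an eigenvalue with a positive eigenfunction. If $\mu_1>0$, adding a small multiple of this eigenfunction would give a subsolution above the warmest equilibrium. Hence $\mu_1\le0$.

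Let $s$ be the varying parameter. We use the following variables $z$:

- if $s=r$, take $z=(u,v)$;
- if $s=\varepsilon>1$ and $\lambda>0$, take the variables of (16) with $t=1$;
- if $s=\varepsilon>2/5$ and $\lambda=0$, take the variables of (18).

In each case the stationary system has the form $Az+\Psi(x,z,s)=0$. The warmest equilibrium $z_s$ is nondecreasing in $s$, by comparison in the first case and by §5 in the others. At $z_s$, the off-diagonal entries of $D_z\Psi$ are positive. Also $\partial_s\Psi$ is nonnegative and not identically zero; in the last two cases this follows from (17).

The integral of the sum of the components of $z_s$ is monotone in $s$, so it is differentiable almost everywhere. Fix a point of differentiability. The nonnegative quotients $w_h=(z_{s+h}-z_s)/h$ are then bounded in $L^1$ as $h\downarrow0$. By compactness of the set of equilibria, $z_{s+h}\to z_s$ uniformly.

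Suppose $\mu_1=0$. Its eigenfunction remains positive in the variables $z$. Thus $A+D_z\Psi$ has principal eigenvalue zero, and its adjoint has a bounded positive null function $z^*$. Testing the difference of the stationary equations against $z^*$ gives

$$0=\langle z^*,(A+D_z\Psi)w_h\rangle=-\langle z^*,\partial_s\Psi\rangle+o(1)\big(1+\|w_h\|_{L^1}\big).$$

This contradicts $\langle z^*,\partial_s\Psi\rangle>0$. So $\mu_1<0$ for almost every $s$.

Finally, suppose $\mu_1<0$ at some $(r,\varepsilon)$. The implicit function theorem gives a locally unique branch of linearly stable equilibria. It is $C^1$, and analytic if $\beta$ is.

At nearby parameters, the warmest equilibria dominate this branch. Their limit points are equilibria at $(r,\varepsilon)$, so they lie below the warmest one. Hence the nearby warmest equilibria converge to it, and by local uniqueness they lie on the branch. This proves openness and the stated regularity. ∎
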